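\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb E}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\aut}{\mathrm{aut}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Dichotomy for Additive Approximation of\\ Generalized Tur\'an Questions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}
\maketitle

\begin{abstract}
Let $\ex(G,T,\FF)$ be the largest number of copies of a graph $T$ in a subgraph of $G$ that contains no member of the family $\FF$. We prove the conjecture of Alon and Shikhelman on the complexity of this function: if $T$ has an edge, $\FF$ is nonempty, and no member of $\FF$ lies in a blow-up of $T$, then for every $\epsilon>0$ it is NP-hard to approximate $\ex(G,T,\FF)$ on $n$-vertex graphs within an additive error of $n^{v(T)-\epsilon}$. The family $\FF$ may be infinite. We also show that an error of $\epsilon n^{v(T)}$ can be achieved in time $O(n^2)$ for every $T$ and every family $\FF$, finite or not.
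\end{abstract}

\section{Introduction}

In an \textit{edge-deletion problem} one has to remove edges from an input graph so that it acquires a prescribed property, while losing as little as possible. Yannakakis \cite{Y} showed that several problems of this kind are NP-hard and asked for hardness results that cover whole classes of properties. For monotone properties, that is, properties defined by a family of forbidden subgraphs, these problems are described by the following function.

\begin{definition}
Let $G$ and $T$ be graphs and let $\FF$ be a family of graphs. A graph is $\FF$-free if it has no subgraph isomorphic to a member of $\FF$. We write $\ex(G,T,\FF)$ for the largest number of copies of $T$ that an $\FF$-free subgraph of $G$ can have.
\end{definition}

Throughout, $T$ and $\FF$ are fixed and the input is a graph $G$ on $n$ vertices. Alon, Shapira and Sudakov settled the case $T=K_2$.

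\begin{theorem}[\cite{ASS}]\label{thm:ASS}
Let $\FF$ be a nonempty family of graphs and let $\epsilon>0$. Then $\ex(G,K_2,\FF)$ can be approximated within $\epsilon n^2$ in deterministic time $O(n^2)$. If no member of $\FF$ is bipartite, then approximating it within $n^{2-\epsilon}$ is NP-hard.
\end{theorem}

Alon and Shikhelman \cite{ASh2} took up the problem for general $T$. For finite $\FF$ they gave a polynomial time algorithm with additive error $\epsilon n^{v(T)}$. They also noted that if some member of $\FF$ is contained in a blow-up of $T$, then $\ex(G,T,\FF)=O(n^{v(T)-\gamma})$ for some $\gamma>0$, so that a much smaller error is trivially attainable. They conjectured that in all other cases it is not.

\begin{conjecture}[\cite{ASh2}]\label{conj}
Let $T$ be a graph with at least one edge and let $\FF$ be a nonempty family of graphs, none of which is contained in a blow-up of $T$. Then for every $\epsilon>0$ it is NP-hard to approximate $\ex(G,T,\FF)$ within an additive error of $n^{v(T)-\epsilon}$.
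\end{conjecture}

The case $T=K_m$, $\FF=\{K_k\}$ is proved in \cite{ASh2}, for $k\geq m+2$ in the preprint and for all $k>m$ in the journal version. Recently Chen, He, Li, Ma and Xie \cite{CHLMX} confirmed the conjecture for several classes of pairs: when $T$ is bipartite, when $T$ is complete multipartite, when $\FF$ is a single clique, and when all members of $\FF$ have chromatic number at least $\chi(T)+2$ (the last as a case of a more general criterion). Gishboliner, Levanzov and Shapira \cite{GLS} independently treated the case in which $T$ is a clique.

Our main result is that the conjecture holds in full.

\begin{theorem}\label{thm:main}
Let $T$ be a graph with at least one edge and let $\FF$ be a nonempty, possibly infinite, family of graphs, none of which is contained in a blow-up of $T$. Then:
\begin{enumerate}
\item For every $\epsilon>0$ it is NP-hard to approximate $\ex(G,T,\FF)$ within an additive error of $n^{v(T)-\epsilon}$.
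\item There is a constant $C=C(T,\FF)$ such that, unless the Exponential Time Hypothesis fails, no polynomial time algorithm approximates $\ex(G,T,\FF)$ within $n^{v(T)}/(\log n)^{C}$.
\end{enumerate}
\end{theorem}

We also remove the finiteness assumption from the algorithmic theorem of \cite{ASh2} and make its running time quadratic. This is a short deduction from known results in property testing. With it, both parts of Theorem \ref{thm:ASS} extend to every $T$.

\begin{theorem}\label{thm:alg}
For every graph $T$, every family of graphs $\FF$ and every $\epsilon>0$ there is a deterministic algorithm that approximates $\ex(G,T,\FF)$ within $\epsilon n^{v(T)}$ in time $O(n^2)$.
\end{theorem}

Theorem \ref{thm:main} is proved by a reduction from Max-Cut. The extremal graphs for a general pair $(T,\FF)$ are unknown, so the reduction cannot rely on them. Almost all of our host graph is a sparse blow-up of a fixed weighted graph $B$, which is too valuable to damage. Each remaining vertex has to choose the parts of $B$ to which it stays attached. We show, by a continuity argument and an extremal choice, that $B$ can be selected so that there are exactly two minimal best choices, and so that an edge between two such vertices can create copies of $T$ only if they choose differently. The Max-Cut instance is placed on these vertices. Its edges are blown up to complete bipartite graphs while all other pairs are sparse, and this makes the size of the cut dominate all other interactions between the choices.

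Pseudo-random host graphs already appear in the hardness proof of \cite{ASS}. The device of sampling one vertex from each class of a polynomially large blow-up, and excluding forbidden patterns by Lemma \ref{lem:few} below, is also used in \cite{CHLMX}. The first step of Lemma \ref{lem:realize} is a finite analogue of the construction of existentially closed structures in model theory.

Section \ref{sec:aux} collects two counting lemmas and sets up the weighted graphs we work with. In Section \ref{sec:main} we construct $B$. Theorems \ref{thm:main} and \ref{thm:alg} are proved in Sections \ref{sec:hard} and \ref{sec:alg}, and Section \ref{sec:remarks} contains remarks and open questions.

\section{Counting Lemmas and Auxiliary Results}\label{sec:aux}

Until the end of Section \ref{sec:hard}, $T$ and $\FF$ are as in Theorem \ref{thm:main}. Put $t=v(T)$ and $\ell=e(T)$. We assume that $T$ has no isolated vertices; this assumption is removed in Section \ref{sec:finish}.

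\subsection{Homomorphisms and Homomorphism Freeness}

We write $R\to R'$ if there is a homomorphism from $R$ to $R'$, and $\hom(R,R')$ for the number of such homomorphisms. The blow-up $R(h)$ has $h$ copies of each vertex of $R$, two copies being adjacent when the original vertices are. For $A\subseteq V(R)$ let $A(h)$ be the set of all copies of the vertices of $A$. A graph $F$ is contained in a blow-up of $R$ exactly when $F\to R$.

Call $R$ \textit{hom-free} if there is no $F\in\FF$ with $F\to R$. Hom-free graphs are $\FF$-free, and if $R\to R'$ and $R'$ is hom-free then so is $R$. By assumption $T$ is hom-free. As $\FF$ is nonempty, we can fix $r$ such that $K_r$ is not hom-free.

\begin{lemma}\label{lem:few}
If $R$ is not hom-free, then there is $\gamma>0$ such that $\hom(R,H)=O(n^{v(R)-\gamma})$ for every $n$-vertex graph $H$ that consists of an $\FF$-free graph and possibly some additional isolated vertices.
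\end{lemma}

\begin{proof}
We may delete the isolated vertices of $R$, since $R$ maps to what remains, and then ignore the additional vertices of $H$. Some $F\in\FF$ is contained in a blow-up of $R$. In this situation an $F$-free graph on at most $n$ vertices has $O(n^{v(R)-\gamma})$ copies of $R$ for some $\gamma\in(0,1]$. This is shown in \cite{ASh1}, using a theorem of Erd\H{o}s \cite{E}. The number of non-injective maps is $O(n^{v(R)-1})$.
\end{proof}

\subsection{Explicit Pseudo-Random Pairs}

We use a standard algebraic construction. Let $q$ be a prime. A \textit{class} is a copy of a set of the form $\mathbb F_q^3\times[M]$. To \textit{join two disjoint classes with density} $d\in[0,1]$ means to connect vertices whose $\mathbb F_q^3$-components are $(x_0,x_1,x_2)$ and $(x'_0,x'_1,x'_2)$ whenever
\[
x_0+x_0'+x_1x_1'+x_2x_2'\in I:=\{0,1,\dots,\lfloor dq\rfloor-1\}.
\]
Every vertex is then adjacent to at most a $d$-fraction of the other class. For $d=1$ the pair is complete.

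\begin{lemma}\label{lem:count}
Choose finitely many vertices independently, each uniformly from a prescribed class. Suppose that two of them, $x$ and $x'$, come from classes joined with density $d$. If $\Psi$ is a product of $[0,1]$-valued functions of the chosen vertices, none of which depends on both $x$ and $x'$, then
\[
\big|\E[\mathbf 1_{x\sim x'}\Psi]-d\,\E[\Psi]\big|\leq 2q^{-1/2}.
\]
\end{lemma}

\begin{proof}
Condition on everything but the $\mathbb F_q^3$-components of $x$ and $x'$, so that $\Psi=\alpha(x)\alpha'(x')$ with $0\leq\alpha,\alpha'\leq1$. Write $\mathbf 1_I(z)=\sum_{\lambda}c_\lambda\zeta^{\lambda z}$, where $\zeta$ is a primitive $q$th root of unity. Then $|c_0-d|\leq 1/q$, and $\sum_\lambda|c_\lambda|\leq\sqrt q$ by Parseval's identity. For $\lambda\neq0$ the $q^2\times q^2$ matrix $(\zeta^{\lambda(x_1x_1'+x_2x_2')})$ has orthogonal rows, so its norm is $q$. Hence, for any fixed $x_0,x_0'$, the frequency $\lambda$ contributes at most $|c_\lambda|/q$ in absolute value.
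\end{proof}

\subsection{Definitions of Scaffolds and Frames}

For a graph $B$ and $A,A'\subseteq V(B)$, let $B^A$ be obtained from $B$ by adding a vertex with neighborhood $A$. Let $B^{A,A'}$ be obtained by adding two \textit{adjacent} vertices whose neighborhoods in $B$ are $A$ and $A'$.

\begin{definition}
A scaffold is a hom-free graph $B$ each of whose edges is the image of an edge of $T$ under some homomorphism $T\to B$. A frame $\Phi=(B,w,y)$ consists of a scaffold $B$ with at least one edge, positive rational weights $w_s$, and nonnegative real weights $y_s$, for $s\in V(B)$.
\end{definition}

In the reduction $w_s$ will measure the size of the class that replaces $s$, and $y_s$ the number of neighbors that an outside vertex has in this class. The following two functions count the copies of $T$ through one outside vertex and through an outside edge. For $A\subseteq V(B)$ the \textit{value} of $A$ is
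\[
f(A)=\sum_{(a,\varphi)}\ \prod_{c\in N_T(a)}y_{\varphi(c)}\prod_{c\notin N_T(a)\cup\{a\}}w_{\varphi(c)},
\]
where $a\in V(T)$ and $\varphi:T-a\to B$ is a homomorphism with $\varphi(N_T(a))\subseteq A$. We call these pairs $(a,\varphi)$ the \textit{terms} of $f(A)$. Similarly, let
\[
g(A,A')=\sum_{(a,b,\varphi)}\ \prod_{c\neq a,b}w_{\varphi(c)}\left(\frac{y_{\varphi(c)}}{w_{\varphi(c)}}\right)^{|N_T(c)\cap\{a,b\}|},
\]
where $(a,b)$ is an ordered pair of adjacent vertices of $T$ and $\varphi:T-a-b\to B$ is a homomorphism with $\varphi(N_T(a)\setminus\{b\})\subseteq A$ and $\varphi(N_T(b)\setminus\{a\})\subseteq A'$.

\begin{definition}
Let $(B,w,y)$ be a frame and let $A\subseteq V(B)$.
\begin{enumerate}
\item $A$ is admissible if $B^A$ is hom-free. It is optimal if it is admissible and has the largest value among the admissible sets.
\item A vertex $s$ is useful in $A$ if $s\in\varphi(N_T(a))$ for some positive term $(a,\varphi)$ of $f(A)$.
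\item $A$ is a state if it is admissible and all of its elements are useful in it.
\end{enumerate}
\end{definition}

The following facts are immediate from the definitions.
\begin{enumerate}
\item[(F1)] Subsets of admissible sets are admissible. Every neighborhood $N(v)$ in $B$ is admissible, since $B^{N(v)}\to B$.
\item[(F2)] The useful elements of an admissible set form a state of the same value. A proper subset of a state has a smaller value. The family of states depends only on $B$ and $\supp y$, and every state is contained in $\supp y$.
\item[(F3)] The value of a state $A$ is a polynomial in the variables $y_s$, $s\in A$. On positive arguments it is strictly increasing and unbounded in each of them.
\item[(F4)] If $A$ is a state then $B^A$ is a scaffold.
\item[(F5)] Let $(a,\varphi)$ be a term of $f(N(u))$ and let $b\in N_T(a)$. Extending $\varphi$ by $a\mapsto u$ and then deleting $b$ gives a term of $f(N(\varphi(b)))$.
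\end{enumerate}

A frame $\Phi'=(B',w',y')$ is an \textit{$\eta$-extension} of $\Phi=(B,w,y)$ if $B$ is an induced subgraph of $B'$ and $\|w'-w\|_1+\|y'-y\|_1\leq\eta$, where $w$ and $y$ are extended by zero.

\begin{lemma}\label{lem:stable}
Let $\Phi'$ be an $\eta$-extension of $\Phi$, where $\eta\leq1$, and let $f'$ be its value function. Then $f'(A)=f(A\cap V(B))+O(\eta)$ for all $A\subseteq V(B')$, with a constant that depends only on $\Phi$. If $\eta$ is small enough in terms of $\Phi$, and some optimal set of $\Phi$ is admissible in $\Phi'$, then $A\cap V(B)$ is optimal in $\Phi$ whenever $A$ is optimal in $\Phi'$.
\end{lemma}

\begin{proof}
Substituting $w,y$ for $w',y'$ in the sum defining $f'(A)$ gives $f(A\cap V(B))$. Doing this one factor at a time changes the sum by at most $t^2\eta(\|w\|_1+\|y\|_1+1)^{t-2}$. If $A$ is admissible in $\Phi'$ then $A\cap V(B)$ is admissible in $\Phi$. The second assertion follows, since $f$ takes finitely many values.
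\end{proof}

\section{The Main Lemma}\label{sec:main}

\begin{definition}
A switch is a frame $(B,w,y)$ with algebraic weights that has exactly two optimal states $A_1,A_2$, and in which $B^{A_1,A_2}$ is hom-free and $g(A_1,A_2)>0$.
\end{definition}

In a switch, an edge between outside vertices in different optimal states is allowed and creates copies of $T$. We need a switch in which this cannot happen for equal states, even if the two vertices keep some further edges to the scaffold.

\begin{lemma}\label{lem:main}
There is a switch $(B,w,y)$, with optimal states $A_1,A_2$ and with $\supp y=S:=A_1\cup A_2$, that has the following property. Let $A\in\{A_1,A_2\}$, let $ab\in E(T)$, and let $\psi:T-a-b\to B(t)$ be a homomorphism such that the sets
\[
D=A(t)\cup\psi(N_T(a)\setminus\{b\}),\qquad D'=A(t)\cup\psi(N_T(b)\setminus\{a\})
\]
are contained in $S(t)$. Then $B(t)^{D,D'}$ is not hom-free.
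\end{lemma}

We first prove two lemmas that produce switches. The first realizes the optimal state as the neighborhood of a vertex $u$. The second raises $y_u$ until a state containing $u$ catches up.

\begin{lemma}\label{lem:realize}
Let $\Phi$ be a frame all of whose optimal sets contain a set $K$, and let $\eta>0$. Then $\Phi$ has an $\eta$-extension with a vertex $u$ such that $y_u=0$, $K\subseteq N(u)$, and $N(u)$ is the only optimal state. Moreover, $N(u)$ remains the only optimal state when $y_u$ is raised to any sufficiently small positive value.
\end{lemma}

\begin{proof}
We first obtain everything except the last sentence. Add a vertex whose neighborhood is an optimal state of $\Phi$. Then, as long as the current frame has a state that is not the neighborhood of an added vertex, add a vertex with this neighborhood. All added vertices get $y$-weight zero, so all states are subsets of the original $\supp y$ and the process stops. By (F4) the result is a scaffold. Give the added vertices very small positive $w$-weights. By (F3), the values of distinct states are distinct polynomials in $y$, so after a small perturbation of $y$ on its support there is only one optimal state. It equals $N(u)$ for an added vertex $u$. The optimal state of $\Phi$ that we started with is still admissible by (F1), so Lemma \ref{lem:stable} gives $K\subseteq N(u)$.

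Now raise $y_u$ to $\tau>0$. If $\tau$ is small, every optimal set was optimal before, and so contains $N(u)$. If $N(u)$ is still optimal for some $\tau>0$, then it is optimal for all smaller $\tau$, and by (F2) we are done. Otherwise fix a small $\tau$. The sets avoiding $u$ have kept their values, so every optimal set now contains $N(u)\cup\{u\}$. Repeat the whole construction with this set in place of $K$.

The vertices $u$ of the successive rounds are pairwise adjacent, so there are fewer than $r$ rounds. It suffices to change the weights by at most $\eta/r$ in each.
\end{proof}

\begin{lemma}\label{lem:tie}
Consider a frame and a vertex $u$ as in the conclusion of Lemma \ref{lem:realize}, and suppose that $N(u)$ is not optimal when $y_u$ is raised to $\tau_0$. Then by giving $y_u$ a value in $(0,\tau_0)$ and changing the other positive $y$-weights arbitrarily little, one can obtain a switch whose optimal states are $N(u)$ and a set containing $u$.
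\end{lemma}

\begin{proof}
Let $\mathcal A$ be the family of states that contain $u$ when $y_u>0$. The values of all other states do not depend on $y_u$, and $N(u)$ is strictly the best of them. For $A\in\mathcal A$ we have $f(A)<f(N(u))$ when $y_u$ is small. By (F3) there is a unique $\tau_A>0$ such that $f(A)=f(N(u))$ at $y_u=\tau_A$. By assumption $\min_A\tau_A<\tau_0$. All of this stays true when the vector $y^\circ$ of the other positive $y$-weights varies in a small open ball, and each $\tau_A$ is continuous in $y^\circ$.

We claim that for distinct $A,A'\in\mathcal A$ the closed set $\{y^\circ:\tau_A=\tau_{A'}\}$ has empty interior. Take a point of this set. By (F2) neither state contains the other, so there are $s\in A\setminus A'$ and $s'\in A'\setminus A$. If $s\notin N(u)$, then increasing $y_s$ decreases $\tau_A$ and does not affect $\tau_{A'}$. The case $s'\notin N(u)$ is symmetric. If $s,s'\in N(u)$, then slightly increase $y_s$ and decrease $y_{s'}$ in such a way that $f(N(u))$ is unchanged. This decreases $\tau_A$ and increases $\tau_{A'}$. The claim follows.

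We can therefore choose a rational $y^\circ$, arbitrarily close to the original one, for which all the $\tau_A$ are distinct. Let $A$ minimize $\tau_A$ and set $y_u=\tau_A$, which is an algebraic number. The optimal states are now exactly $N(u)$ and $A$.

As $u\in A$, sending the first new vertex to $u$ gives a homomorphism $B^{N(u),A}\to B^A$. Thus $B^{N(u),A}$ is hom-free. Since $u$ is useful in $A$, there are a term $(b,\varphi)$ of $f(A)$ and a vertex $a\in N_T(b)$ with $\varphi(a)=u$. The restriction of $\varphi$ to $T-a-b$ gives a summand of $g(N(u),A)$, which is positive because $N(u)\cup A\subseteq\supp y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
\textbf{Switches exist.} Apply Lemma \ref{lem:realize}, with $K=\emptyset$ and small $\eta$, to the frame on $T$ in which all weights are $1$. In the resulting frame the neighborhood of any vertex of $T$ has value at least $1-O(\eta)$, and hence so does $N(u)$. The terms whose image is not contained in $V(T)$ contribute $O(\eta)$ in total, so $f(N(u))$ has a term with image in $V(T)$. By (F5), the value of some neighborhood has a term that is a positive multiple of $y_u$. Thus $N(u)$ is not optimal for large $y_u$, and Lemma \ref{lem:tie} gives a switch.

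\textbf{The extremal choice.} Let $\omega(A)$ denote the largest size of a clique of the scaffold inside $A$. It is always less than $r$. Choose a switch $(B,w,y)$ that maximizes $\min\{\omega(A_1),\omega(A_2)\}$. Setting $y$ to zero outside $S=A_1\cup A_2$ leaves a switch with the same optimal states, so we may assume that $\supp y=S$. Suppose that the required property fails for $A=A_1$, say, and some $a,b,\psi$. We will construct a switch in which each of the two optimal states contains $A(t)$ together with a vertex adjacent to all of $A(t)$. This contradicts the extremal choice.

Halve $y$ on the nonempty set $A_2\setminus A_1$, so that $A$ becomes the only optimal state. Let $\Phi_0$ be the frame on $B_0=B(t)$ obtained by dividing the two weights of each vertex equally among its copies. A subset of $V(B_0)$ is admissible if and only if its projection to $B$ is. Its value is at most the value of the projection, with equality if it contains all copies of the projected vertices. Hence $A(t)$ is an optimal state of $\Phi_0$; let $f^*$ be its value. Every optimal set of $\Phi_0$ contains $A(t)$. Indeed, its projection contains $A$, so adding a missing element of $A(t)$, together with all other missing ones, would keep it admissible and increase its value.

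From now on $\eta>0$ is a small rational number, and the implied constants do not depend on $\eta$. We write $f_i$ for the value function of the frame $\Phi_i$.

\textbf{Forcing a new vertex.} Let $B_1=B_0^{D,D'}$, with new vertices $z$ and $z'$ attached to $D$ and $D'$, respectively. By assumption $B_1$ is hom-free. It is a scaffold: the edges from $z$ and $z'$ to $A(t)$ are covered because $A(t)$ is a state, and the other new edges are covered by the extension of $\psi$ that sends $a$ to $z$ and $b$ to $z'$. Extend $\Phi_0$ to a frame $\Phi_1$ on $B_1$ by
\[
w_z=w_{z'}=\eta^2,\qquad y_z=\eta,\qquad y_{z'}=0.
\]
The extension of $\psi$ by $a\mapsto z$ gives a term of $f_1(N(z'))$ of size $\Omega(\eta)$, so $f_1(N(z'))\geq f^*+\Omega(\eta)$. An admissible set that avoids $z$ has value at most $f^*+O(\eta^2)$. Together with Lemma \ref{lem:stable}, this shows that every optimal set of $\Phi_1$ contains $K=A(t)\cup\{z\}$. Let $\Phi_2$ be an $\eta^2$-extension of $\Phi_1$ given by Lemma \ref{lem:realize}, with a vertex $u$ adjacent to all of $K$. Comparing $N(u)$ with $N(z')$, and using Lemma \ref{lem:stable} for the upper bound, we get
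\begin{equation}\label{eq:Nu}
f^*+\Omega(\eta)\leq f_2(N(u))\leq f^*+O(\eta).
\end{equation}

\textbf{An early tie.} The terms of $f_2(N(u))$ with image in $V(B_0)$ contribute at most $f^*+O(\eta^2)$. Outside $V(B_0)$ we have $y_z=O(\eta)$, and all other weights sum to $O(\eta^2)$. By the lower bound in (\ref{eq:Nu}), there must be a term $(a',\varphi)$ of $f_2(N(u))$ that sends exactly one neighbor $b'$ of $a'$ to $z$ and all other vertices into $V(B_0)$.

By (F5) this gives a term of $f_2(N(z))$. It is the product of $y_u$, some $w$-weights of vertices of $B_0$, and some $y$-weights of vertices of $N(z)\cap V(B_0)=D\subseteq S(t)$. All of these factors except $y_u$ are $\Omega(1)$. As $A(t)\subseteq N(z)$, raising $y_u$ to $\tau$ gives
\[
f_2(N(z))\geq f^*-O(\eta^2)+\Omega(\tau).
\]
By the upper bound in (\ref{eq:Nu}), $N(u)$ is not optimal at some $\tau_0=O(\eta)$. Lemma \ref{lem:tie} now gives a switch that is an $O(\eta)$-extension of $\Phi_0$. The set $A(t)\subseteq N(z)$ is admissible in it, so for small $\eta$ both of its optimal states contain $A(t)$, by Lemma \ref{lem:stable}. One of them contains $z$ and the other contains $u$, and each of $z,u$ is adjacent to all of $A(t)$. This is the desired contradiction.
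\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:hard}

Let $\Gamma$ be a graph on $[k]$, with $k$ large, and let $\mc(\Gamma)$ be the size of its maximum cut. Computing $\mc(\Gamma)$ is NP-hard \cite{GJS}. Under the Exponential Time Hypothesis it cannot be done in time $2^{o(k)}$, by \cite{IPZ} and the standard reductions from 3-SAT.

\subsection{The Construction}

Fix a switch as in Lemma \ref{lem:main}. Multiplying $w$ and $y$ by a common integer, we may assume that all $w_s$ are integers. Put
\[
h^*=\sum_{\varphi:T\to B}\ \prod_{c\in V(T)}w_{\varphi(c)},\qquad f^*=f(A_1)=f(A_2),\qquad g^*=\max g(D_1,D_2),
\]
where the maximum is over all $D_1,D_2$ such that $A_1\subseteq D_1\subseteq S$, $A_2\subseteq D_2\subseteq S$ and $B^{D_1,D_2}$ is hom-free. These are fixed algebraic numbers, and $g^*>0$. Let $q$ be a prime and set
\[
L=(t\,v(B)+2)^2,\qquad \rho=k^{-3},\qquad \delta=\rho^{2L+2},\qquad m=q^3/\delta .
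\]
Note that $L$ bounds the number of edges of $T$ and of every graph $B(t)^{D,D'}$.

The graph $G$ has a class $U_s$ of size $w_sm$ for each $s\in V(B)$, and a class $X_i$ of size $\delta m$ for each $i\in[k]$. We join
\begin{itemize}
\item $U_s$ and $U_{s'}$ with density $\rho$ for every $ss'\in E(B)$, calling these the \textit{inner} edges;
\item $X_i$ and $U_s$ with density $\rho y_s/w_s$ for every $i\in[k]$ and $s\in S$;
\item $X_i$ and $X_j$ with density $1$ for every $ij\in E(\Gamma)$.
\end{itemize}
Thus $n=v(G)=\Theta(m)$ and $n\geq q$, and $G$ can be constructed in time polynomial in $k$ and $q$. Let $X=\bigcup_iX_i$.

In this section the implied constants depend only on $T$ and $\FF$. The symbol $\xi$ stands for any quantity of absolute value at most $k^{O(1)}q^{-\gamma}$, with $\gamma>0$ a constant. We will choose $q$ so large that these quantities are negligible. For $H\subseteq G$ let $h(H)=\hom(T,H)/(\rho^\ell m^t)$.

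\begin{proposition}\label{prop:value}
The maximum of $h(H)$ over the $\FF$-free subgraphs $H$ of $G$ is
\[
h^*+k\delta f^*+k^3\delta^2g^*\,\mc(\Gamma)+O(k^2\delta^2)+\xi .
\]
The same holds for the maximum over spanning $\FF$-free subgraphs.
\end{proposition}

To \textit{place} a graph whose vertices have been assigned classes means to map each of its vertices, independently, to a uniformly random vertex of its class. An edge \textit{lands in} $H$ if its image is an edge of $H$. By Lemma \ref{lem:count}, in the probabilities below the condition that a given edge lands in $G$ can be replaced by a factor equal to the corresponding density, at a cost of $\xi$.

Write $h=h_0+h_1+h_2+h_3$. Here $h_0$ counts the homomorphisms that send no vertex of $T$ to $X$, and $h_1$ those that send exactly one. The part $h_2$ counts those that send exactly two vertices to $X$, these two being adjacent in $T$, and $h_3$ counts the rest. If exactly two vertices are sent to $X$ and they are not adjacent, then every edge of $T$ is sent to a pair of density $O(\rho)$. Bounding trivially the maps with three or more vertices in $X$, we get for every $H\subseteq G$
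\begin{equation}\label{eq:h3}
0\leq h_3(H)\leq O(k^2\delta^2)+O(k^3\delta^3\rho^{-\ell})+\xi=O(k^2\delta^2)+\xi.
\end{equation}

\subsection{The Lower Bound}

Let $\sigma:[k]\to\{1,2\}$ define a maximum cut of $\Gamma$, and let $D_1,D_2$ attain $g^*$. Both sets are admissible and contain an optimal state, so $f(D_1)=f(D_2)=f^*$. Let $H$ be the spanning subgraph of $G$ consisting of the inner edges, the edges between $X_i$ and $U_s$ for $s\in D_{\sigma(i)}$, and the edges between $X_i$ and $X_j$ for $\sigma(i)\neq\sigma(j)$. Then $H\to B^{D_1,D_2}$, so $H$ is $\FF$-free. By Lemma \ref{lem:count},
\[
h_0(H)=h^*+\xi,\qquad h_1(H)=k\delta f^*+\xi,\qquad h_2(H)=\delta^2\rho^{-1}g^*\,\mc(\Gamma)+\xi .
\]
This gives the lower bound in Proposition \ref{prop:value}.

\subsection{The Upper Bound}

Let $H$ be an $\FF$-free subgraph of $G$, with any missing vertices added back as isolated vertices. Every class has $\Omega(\delta n)$ vertices. Hence by Lemma \ref{lem:few}, if a graph $R$ on at most $t\,v(B)+2$ vertices is not hom-free, then for any assignment of classes
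\begin{equation}\label{eq:rare}
\Pr[\text{all edges of $R$ land in $H$}]\leq\xi .
\end{equation}

\textbf{No vertex in $X$.} Let $\beta m^2$ be the number of inner edges missing from $H$. For some $ss'\in E(B)$, $\Omega(\beta m^2)$ of them lie between $U_s$ and $U_{s'}$. As $B$ is a scaffold, some homomorphism $T\to B$ maps an edge $ab$ onto $ss'$. Place $T$ according to it. With probability at least $\Omega(\beta\rho^{\ell-1})-\xi$, the edge $ab$ lands on a missing edge and all other edges land in $G$. These homomorphisms are counted in $h_0(G)=h^*+\xi$ but not in $h_0(H)$. Therefore
\begin{equation}\label{eq:h0}
h_0(H)\leq h^*-\Omega(\beta)+\xi .
\end{equation}

\textbf{One vertex in $X$.} For $x\in X$ and $s\in S$ put
\[
\theta_s(x)=\frac{|N_H(x)\cap U_s|}{\rho y_sm}\in[0,1].
\]
Let $Q_x\subseteq S$ be a random set that contains each $s$ with probability $\theta_s(x)$, all choices being independent. Let $\pi(x)$ be the probability that $Q_x$ is not optimal, and let $\pi=\sum_{i}\E_{x\in X_i}\pi(x)$.

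Consider the homomorphisms that send $a\in V(T)$ to $X_i$ and the other vertices to the classes prescribed by $\varphi:T-a\to B$. There are none unless $\varphi(N_T(a))\subseteq S$. Require the edges of $T-a$ only to land in $G$, and apply Lemma \ref{lem:count} to them. Up to $\xi$, the contribution to $h_1(H)$ is then at most $\delta$ times the summand of $f$ indexed by $(a,\varphi)$, times the average over $x\in X_i$ of
\[
\prod_{c\in N_T(a)}\theta_{\varphi(c)}(x)\leq\Pr[\varphi(N_T(a))\subseteq Q_x].
\]
Summing, we get $h_1(H)\leq\delta\sum_i\E_{x\in X_i}\E f(Q_x)+\xi$.

Suppose that $A\subseteq S$ is not admissible. Place $B^A$ with each $s$ in $U_s$ and the new vertex in $X_i$. Consider the event that the edges of $B$ land in $G$ and the other edges land in $H$. Its probability is at most $O(\beta)+\xi$ by (\ref{eq:rare}), and at least $\Omega(\rho^L)\,\E_{x\in X_i}\Pr[A\subseteq Q_x]-\xi$ by Lemma \ref{lem:count}. So for a random $x\in X_i$, the set $Q_x$ is inadmissible with probability at most $O(\rho^{-L}\beta)+\xi$. All values are $O(1)$, and an admissible set that is not optimal has value at most $f^*-\Omega(1)$. Thus
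\begin{equation}\label{eq:h1}
h_1(H)\leq k\delta f^*-\Omega(\delta\pi)+O(k\delta\rho^{-L}\beta)+\xi .
\end{equation}

\textbf{Assigning sides.} We claim that every $x\in X$ can be given a side $\sigma(x)\in\{1,2\}$ such that
\begin{equation}\label{eq:side}
1-\theta_s(x)\leq 2^{|S|}\pi(x)\qquad\text{for all }s\in A_{\sigma(x)} .
\end{equation}
Let $Q=\{s:\theta_s(x)\geq1/2\}$, so that $\Pr[Q_x=Q]\geq2^{-|S|}$. If $Q$ is not optimal then either side will do. Otherwise $Q$ contains one of $A_1,A_2$, which we take as $A_{\sigma(x)}$. It does not contain both, since $f(A_1\cup A_2)>f^*$. For $s\in A_{\sigma(x)}$ the set $Q\setminus\{s\}$ is therefore not optimal, and it equals $Q_x$ with probability at least $2^{-|S|}(1-\theta_s(x))$. This proves (\ref{eq:side}).

Call an edge of $G$ \textit{expected} if it is an inner edge or joins some $x\in X$ to a class $U_s$ with $s\in A_{\sigma(x)}$. Recall that $x$ has at most $\rho y_sm$ neighbors in $U_s$ in $G$. By (\ref{eq:side}), between any two classes the expected edges missing from $H$ have density $O(\beta+\pi)$.

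\textbf{An edge in $X$.} Fix $ij\in E(\Gamma)$ and sides $\mu,\nu\in\{1,2\}$. For random $x\in X_i$ and $x'\in X_j$ let $\mathcal E$ be the event that $xx'\in E(H)$, $\sigma(x)=\mu$ and $\sigma(x')=\nu$. Let $Y$ be the part of $h_2(H)$ that comes from such edges $xx'$.

Let $R$ be a graph $B^{D,D'}$ with $D,D'\subseteq S$, or a graph $B(t)^{D,D'}$ with $D,D'\subseteq S(t)$. Place it with the two new vertices at $x$ and $x'$ and with every copy of $s\in V(B)$ in $U_s$. Call an edge of $R$ \textit{loose} if it joins the first new vertex to a copy of a vertex outside $A_\mu$, or the second new vertex to a copy of a vertex outside $A_\nu$. Call all other edges, except the one between the new vertices, \textit{firm}. We claim that if $R$ is not hom-free, then
\begin{equation}\label{eq:loose}
p:=\Pr[\text{$\mathcal E$ holds and all loose edges land in $H$}]\leq O\big(\rho^{-L}(\beta+\pi)\big)+\xi .
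\end{equation}
By Lemma \ref{lem:count}, with probability at least $\Omega(\rho^L)p-\xi$ this event occurs and all firm edges land in $G$ as well. In that case either all edges of $R$ land in $H$, or some firm edge lands on a missing expected edge. By (\ref{eq:rare}) this has probability at most $O(\beta+\pi)+\xi$, and (\ref{eq:loose}) follows.

Each homomorphism counted in $Y$ has a type $(a,b,\varphi)$. Here $a$ and $b$ are the vertices sent to $X_i$ and $X_j$, and $\varphi:T-a-b\to B$ records the classes of the other vertices. The map $\varphi$ sends the neighbors of $a$ and $b$ into $S$.

\textit{Case 1: $\mu=\nu$.} Given a type, lift $\varphi$ to an injective homomorphism $\psi:T-a-b\to B(t)$. Let $R=B(t)^{D,D'}$ be the graph in Lemma \ref{lem:main} for $A=A_\mu$. It is not hom-free. The map $\psi$ and the two new vertices define a copy of $T$ in $R$ that contains all loose edges. So the homomorphisms of this type contribute at most $O(\delta^2\rho^{-\ell})p$ to $Y$, and
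\begin{equation}\label{eq:same}
Y\leq O\big(\delta^2\rho^{-2L}(\beta+\pi)\big)+\xi .
\end{equation}

\textit{Case 2: $\mu\neq\nu$.} Exchanging $i$ and $j$ if necessary, let $\mu=1$ and $\nu=2$. Place $T$ according to a type, and classify its edges as loose or firm by the same rule. Require the firm edges only to land in $G$, and apply Lemma \ref{lem:count} to them. Since $S=A_1\cup A_2$, each vertex other than $a,b$ meets at most one loose edge. Given $x$ and $x'$, the loose edges therefore land in $H$ independently. One that goes to $U_s$ does so with probability $\rho(y_s/w_s)\theta_s(x)$ or $\rho(y_s/w_s)\theta_s(x')$. The product of these factors $\theta$ is at most the probability that
\[
\varphi(N_T(a)\setminus\{b\})\subseteq Q_x\cup A_1\quad\text{and}\quad\varphi(N_T(b)\setminus\{a\})\subseteq Q_{x'}\cup A_2 .
\]
Summing over the types gives
\[
Y\leq\delta^2\rho^{-1}\,\E\big[\mathbf 1_{\mathcal E}\,g(Q_x\cup A_1,\,Q_{x'}\cup A_2)\big]+\xi .
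\]
Suppose that $A_1\subseteq D\subseteq S$ and $A_2\subseteq D'\subseteq S$, and that $R=B^{D,D'}$ is not hom-free. The same independence holds for the loose edges of $R$, and it shows that
\[
p\geq\Omega(\rho^L)\Pr[\mathcal E,\ D\subseteq Q_x\cup A_1,\ D'\subseteq Q_{x'}\cup A_2].
\]
By (\ref{eq:loose}) the last probability is at most $O(\rho^{-2L}(\beta+\pi))+\xi$. For all other pairs $D,D'$ in this range we have $g(D,D')\leq g^*$. Hence
\begin{equation}\label{eq:diff}
Y\leq\delta^2\rho^{-1}g^*\Pr[\sigma(x)=1,\ \sigma(x')=2]+O\big(\delta^2\rho^{-2L-1}(\beta+\pi)\big)+\xi .
\end{equation}

\textbf{Summing up.} Choose independent random vertices $x_i\in X_i$. Their sides define a cut of $\Gamma$, so $\sum_{ij\in E(\Gamma)}\Pr[\sigma(x_i)\neq\sigma(x_j)]\leq\mc(\Gamma)$. As $k^2\delta^2\rho^{-2L-1}=\delta/k$, summing (\ref{eq:same}) and (\ref{eq:diff}) gives
\begin{equation}\label{eq:h2}
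h_2(H)\leq k^3\delta^2g^*\,\mc(\Gamma)+O\big(\delta(\beta+\pi)/k\big)+\xi .
\end{equation}
Now add (\ref{eq:h3}), (\ref{eq:h0}), (\ref{eq:h1}) and (\ref{eq:h2}). The error terms involving $\beta$ total $O(\beta/k)$, and those involving $\pi$ total $O(\delta\pi/k)$. For large $k$ they are outweighed by the losses $\Omega(\beta)$ in (\ref{eq:h0}) and $\Omega(\delta\pi)$ in (\ref{eq:h1}). This proves Proposition \ref{prop:value}. \qed

\subsection{Completing the Reduction}\label{sec:finish}

Let $\aut(T)$ be the number of automorphisms of $T$. The number of copies of $T$ in $H$ is $\hom(T,H)/\aut(T)+O(n^{t-1})$. So by Proposition \ref{prop:value} there is a constant $C_0$ such that for $q\geq k^{C_0}$
\begin{equation}\label{eq:final}
\ex(G,T,\FF)=\frac{\rho^\ell m^t}{\aut(T)}\Big(h^*+k\delta f^*+k^3\delta^2g^*\big(\mc(\Gamma)+O(1/k)\big)\Big).
\end{equation}
The coefficient of $\mc(\Gamma)$ is at least $n^t/k^{O(1)}$. Increase $C_0$ if necessary. Then any approximation of $\ex(G,T,\FF)$ within $n^t/k^{C_0}$ determines $\mc(\Gamma)$ up to $O(1/k)$, and hence exactly. The rounding takes polynomial time, because $f^*$ and $g^*$ are fixed algebraic numbers.

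If $T$ has isolated vertices, delete them to get a graph $T'$ on $t'$ vertices. It satisfies the same hypotheses, and we construct $G$ for $T'$. Each copy of $T'$ in a subgraph of $G$ extends to at most $\binom{n-t'}{t-t'}$ copies of $T$, and to exactly this many if the subgraph is spanning. Since Proposition \ref{prop:value} holds for spanning subgraphs too, $\ex(G,T,\FF)$ equals this binomial coefficient times an expression of the form (\ref{eq:final}) for $T'$. The conclusion of the previous paragraph is therefore unchanged.

For the first part of the theorem we may assume that $\epsilon\leq1$. Choose a prime $q$ between $k^{\lceil C_0/\epsilon\rceil}$ and twice this number. The reduction runs in time polynomial in $k$, and $n^{t-\epsilon}\leq n^t/k^{C_0}$.

For the second part choose a prime $q$ between $2^{\lceil\sqrt k\rceil}$ and twice this number. Then $n^t/(\log_2n)^{2C_0}\leq n^t/k^{C_0}$. A polynomial time algorithm with this error would compute $\mc(\Gamma)$ in time $2^{O(\sqrt k)}$. \qed

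\section{Proof of Theorem \ref{thm:alg}}\label{sec:alg}

Here $T$ and $\FF$ are arbitrary. We may assume that every member of $\FF$ has an edge, as otherwise $\FF$-free graphs have bounded order. Write $d(F,H)=\hom(F,H)/v(H)^{v(F)}$. We use three known results.

\begin{enumerate}
\item[(i)] (Alon and Shapira \cite{AS}.) For every $\FF$ and $\epsilon>0$ there are a finite $\FF_0\subseteq\FF$ and $\eta>0$ such that for large $n$, every $n$-vertex graph $H$ with $d(F,H)\leq\eta$ for all $F\in\FF_0$ can be made $\FF$-free by deleting at most $\epsilon n^2$ edges.
\item[(ii)] (Karpinski and Mark\'o \cite[Theorem 2.3]{KM}, following Lov\'asz and Vesztergombi \cite{LV}.) Nondeterministically testable graph parameters are testable. In particular, let $P(G)$ be the maximum, over the spanning subgraphs $H$ of $G$, of a fixed finite linear combination of densities $d(\cdot,H)$. For every $\epsilon>0$ there is $k$ such that, for every large $G$, a random $k$-set $Z\subseteq V(G)$ satisfies $|P(G[Z])-P(G)|\leq\epsilon$ with probability at least $1-\epsilon$.
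\item[(iii)] (Fox, Lov\'asz and Zhao \cite{FLZ}.) For every fixed graph $R$ and $\epsilon>0$, the number of copies of $R$ in $G$ can be approximated within $\epsilon n^{v(R)}$ in deterministic time $O(n^2)$.
\end{enumerate}

Take $\FF_0$ and $\eta$ from (i), and let
\[
P(G)=\max_H\Big(d(T,H)-\eta^{-1}\sum_{F\in\FF_0}d(F,H)\Big),
\]
where $H$ ranges over the spanning subgraphs of $G$. The edgeless subgraph shows that $P(G)\geq0$, so $P(G)\in[0,1]$ and a maximizing $H$ satisfies the hypothesis of (i). Deleting $\epsilon n^2$ edges lowers $d(T,H)$ by at most $2e(T)\epsilon$. Conversely, an $\FF$-free subgraph of $G$ either has bounded order, or remains $\FF_0$-free when the missing vertices are added as isolated vertices. In the second case $d(F,H)=O(1/n)$ for all $F\in\FF_0$. Hence
\[
\Big|P(G)-\aut(T)\,\ex(G,T,\FF)/n^{v(T)}\Big|\leq2e(T)\epsilon+o(1).
\]
By (ii), $\E P(G[Z])$ is within $2\epsilon$ of $P(G)$. By inclusion--exclusion, this expectation is a fixed linear combination of the numbers of copies of $k$-vertex graphs in $G$, divided by $\binom nk$. So by (iii) it can be approximated within $\epsilon$ in time $O(n^2)$. As in \cite{ASS}, the finitely many constants involved, and the answers for graphs of bounded order, are built into the algorithm. Rescaling $\epsilon$ completes the proof. \qed

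\section{Concluding remarks and open questions}\label{sec:remarks}

\subsection{The best possible error}

Assume that $P\neq NP$, that $T$ has an edge and that $\FF$ is nonempty. Theorem \ref{thm:main} and the observation from \cite{ASh2} quoted in the introduction give a dichotomy: an error of $n^{v(T)-\epsilon}$ is attainable in polynomial time for some $\epsilon>0$ if and only if some member of $\FF$ has a homomorphism to $T$. In the hard case, under the Exponential Time Hypothesis, the threshold for the error lies between $n^{v(T)}/(\log n)^{C}$ and $\epsilon n^{v(T)}$. We do not know where it lies, or how it depends on the bounds in the removal lemma for $\FF$.

\subsection{The degenerate case}

When some member of $\FF$ does map to $T$, our method gives nothing, since $T$ is no longer a scaffold. Exact computation may still be hard. For instance, Gishboliner and Honest \cite{GH} proved that computing $\ex(G,K_2,\{F\})$ is NP-hard for every graph $F$ that contains a cycle. Theorem \ref{thm:main} reduces the question from \cite{ASh2} of classifying the exactly solvable pairs $(T,F)$ to the pairs with $F\to T$.

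\end{document}
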